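\documentclass[a4paper, 12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}[1][Proof]
      {\medskip\noindent{\bf #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\begin{document}

\title{On the Ramsey Multiplicity of Complete Graphs of Almost All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
We show that every two-colouring of the edges of $K_n$ contains at least
\[\frac{n^t}{2^{(1/2+\epsilon)t^2}}\]
monochromatic $K_t$s for all $t \leq \log_2 n$ outside a bounded number of
intervals $[a,2a]$, the bound depending only on $\epsilon$. The constant $1/2$
is best possible. The previous result of this kind, due to Feige, Kenyon and
Kogan, had $1$ in its place. We also improve their lower bound on the total
number of monochromatic cliques, from $n^{(1/4-o(1))\log_2 n}$ to
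$n^{(1/4+c)\log_2 n}$ for some $c>0$.
\end{abstract}

\section{Introduction}

Write $k_t(G)$ for the number of $K_t$s in a graph $G$. The Ramsey multiplicity
constant of $K_t$ is
\[c_t = \lim_{n \rightarrow \infty} \min_{|G|=n}
\frac{k_t(G) + k_t(\overline{G})}{\binom{n}{t}}.\]
All logarithms below are to base 2.

Erd\H{o}s \cite{E62} showed that
\[\binom{r(t,t)}{t}^{-1} \leq c_t \leq 2^{1-\binom{t}{2}},\]
where $r(t,t)$ is the diagonal Ramsey number, and conjectured that the upper
bound, which comes from a random colouring, is exact. Thomason \cite{T89}
refuted this for every $t \geq 4$, but the known counterexamples gain only a
constant factor.

The best published lower bound is that of Conlon \cite{C12},
\[c_t \geq C^{-(1+o(1))t^2}, \qquad C \approx 2.18.\]
The exponential improvements on $r(t,t)$ which began with \cite{CGMS, GNNW},
and have now reached $3.4451^t$ \cite{CFW}, give less than this when they are
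put into Erd\H{o}s's inequality. Conlon raised the possibility that the true
base is $\sqrt{2}$, that is, that the random colouring is optimal to first
order in the exponent.

Feige, Kenyon and Kogan \cite{FKK} approached the question by fixing the
colouring and looking at cliques of all orders at once. They proved that if $b$
is large in terms of $\epsilon$ and $b \leq 0.7 \log n$, then every colouring
of $K_n$ has at least $2^{-(1+\epsilon)t^2} n^t$ monochromatic $K_t$s for some
$t$ between $3b/7$ and $b$. The base 2 is what the Erd\H{o}s-Szekeres argument
\cite{ES35} gives when half of its steps are taken in the wrong colour.

Our main result is that the base $\sqrt{2}$ is correct for almost all orders,
in every colouring.

\begin{theorem}\label{main}
For every $\epsilon > 0$ there is a $J$ with the following property. In any
two-colouring of the edges of $K_n$, there are at least
\[2^{-(1/2+\epsilon)t^2} n^t\]
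monochromatic $K_t$s for every $t \leq \log n$ outside a union of at most $J$
intervals of the form $[a,2a]$.
\end{theorem}

Here $J$ depends on neither $n$ nor the colouring, while about $\log \log n$
such intervals are needed to cover the whole range. In particular, any
interval $[b, 2^{J+1}b]$ in this range contains an order for which the bound
holds. The random colouring shows that $1/2$ cannot be reduced.

We stress that Theorem \ref{main} does not determine $c_t$, nor does it improve
the lower bound on $c_t$ for an individual $t$. A colouring designed for one
value of $t$ may have that value among its exceptions. What the theorem shows
is that no colouring can beat the random one in the exponent on more than a
bounded number of scales.

We will in fact prove a statement which allows unequal densities and unequal
orders. In this form the exceptions are unavoidable, as we explain in the last
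section.

\begin{theorem}\label{general}
For every $0<p<1$ and $\epsilon > 0$ there is a $J$ with the following
property. In any red/blue-colouring of the edges of $K_n$, every
$t \leq \log n$ outside a union of at most $J$ intervals $[a,2a]$ satisfies one
of these conditions:
\begin{itemize}
\item for all $k \leq t$, there are at least $p^{k^2/2} 2^{-\epsilon t^2} n^k$
red $K_k$s;
\item for all $k \leq t$, there are at least
$(1-p)^{k^2/2} 2^{-\epsilon t^2} n^k$ blue $K_k$s.
\end{itemize}
\end{theorem}

Our other result has no exceptional set. Sz\'ekely \cite{S84} showed that the
minimum total number of monochromatic cliques in a colouring of $K_n$ lies
between $n^{0.1576 \log n}$ and $n^{(1/2+o(1))\log n}$. The lower bound was
raised to $n^{(1/4-o(1))\log n}$ in \cite{FKK}, again by the Erd\H{o}s-Szekeres
argument. We show that this is not the truth.

\begin{theorem}\label{total}
There is a constant $c>0$ such that, for $n$ large, every two-colouring of the
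edges of $K_n$ contains at least $n^{(1/4+c)\log n}$ monochromatic complete
subgraphs.
\end{theorem}

Both proofs turn an upper bound on the density between large sets into a lower
bound on the number of cliques. We start with Theorem \ref{total}, where a
crude upper bound is enough. The three sections after that prove Theorem
\ref{general}.

\section{A first improvement}

An {\it ordered clique} is a sequence of distinct, pairwise adjacent vertices,
possibly empty. We will need Erd\H{o}s's sampling argument \cite{E62} in the
following form.

\begin{lemma}\label{sample}
Let $k,l \geq 1$ and $Q = \binom{k+l}{k}$. In a red/blue-colouring, any set $U$
of at least $Q$ vertices contains at least $\frac{1}{2}(|U|/Q)^k$ red $K_k$s or
at least $\frac{1}{2}(|U|/Q)^l$ blue $K_l$s.
\end{lemma}

\begin{proof}
Every $Q$-subset of $U$ contains a red $K_k$ or a blue $K_l$ \cite{ES35}.
Suppose that at least half of them contain a red $K_k$. A given $K_k$ lies in a
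proportion at most $(Q/|U|)^k$ of the $Q$-subsets, which gives the first bound.
The other case is the same.
\end{proof}

We now recall the counting version of the Erd\H{o}s-Szekeres argument, as in
\cite{C12, FKK}. We grow families $\mathcal{F}_0, \mathcal{F}_1, \dots$ of
sequences of vertices. Each $\mathbf{v} \in \mathcal{F}_i$ has length $i$ and
carries a set $Z(\mathbf{v})$ of size $z_i$. At the start we have only the
empty sequence, which carries the whole vertex set.

In a step with {\it threshold} $\beta$, we may first forbid up to half of the
vertices in each $Z(\mathbf{v})$, where $\mathbf{v} \in \mathcal{F}_{i-1}$.
Each remaining $v \in Z(\mathbf{v})$ has at least $\beta(z_{i-1}-1)$ red
neighbours or at least $(1-\beta)(z_{i-1}-1)$ blue neighbours in
$Z(\mathbf{v})$. One of these alternatives holds for at least half of the pairs
$(\mathbf{v},v)$. These pairs form $\mathcal{F}_i$, and the step is called red
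or blue accordingly. We let $Z(\mathbf{v},v) \subseteq Z(\mathbf{v})$ consist
of exactly $z_i$ neighbours of $v$ in that colour, where $z_i$ is the
corresponding bound rounded up. Thus
$|\mathcal{F}_i| \geq |\mathcal{F}_{i-1}| z_{i-1}/4$.

Suppose that we stop after $d$ steps. The vertices added at red steps form an
ordered red clique. Given this clique, we can recover the whole sequence by
choosing the other vertices in order, with at most $z_{i-1}$ choices at a blue
step $i$. There are therefore at least
$4^{-d}\prod_{i \text{ red}} z_{i-1}$ ordered red cliques with at most $d$
vertices, and similarly for blue. If $\mathcal{R}$ and $\mathcal{B}$ are the
two counts, then
\begin{equation}\label{tree}
\log (\mathcal{R}\mathcal{B}) \geq \sum_{i=1}^{d} \log z_{i-1} - 4d.
\end{equation}
With threshold $1/2$ we have $z_i = \lfloor z_{i-1}/2 \rfloor$. Running this
inside a set of size $2^u$ until nothing is left gives
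\begin{equation}\label{basic}
\log (\mathcal{R}\mathcal{B}) \geq u^2/2 - O(u)
\end{equation}
for the ordered cliques in that set with at most $u+1$ vertices. This is the
bound of \cite{FKK}.

The count above ignores the fact that a vertex added at a blue step is joined
in blue to all the later vertices of the red clique. This should leave
exponentially fewer choices for it, unless there is an almost complete blue
bipartite graph between two large sets. We will gain in either case.

\begin{proof}[Proof of Theorem \ref{total}]
Put
\[\lambda = \log n, \qquad \ell = \lfloor 10^{-5} \lambda \rfloor, \qquad
\delta = \frac{1}{400}, \qquad \xi = \frac{\delta \ell}{12 \lambda}.\]
Let $\mathcal{R}$ and $\mathcal{B}$ be the numbers of ordered red and blue
cliques with at most $3\lambda$ vertices. Such a clique has
$2^{o(\lambda^2)}$ orderings, so it is enough to show that
\begin{equation}\label{aim}
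\log (\mathcal{R}\mathcal{B}) \geq \lambda^2/2 + \delta \ell^2/12 - O(\lambda).
\end{equation}
Call two sets $X, Y$, not necessarily disjoint, a {\it dense pair} in a given
colour if both have size at least $2^{-10\ell}n$ and every vertex of $Y$ has at
least $(1-\delta)|X|$ neighbours of that colour in $X$.

\medskip
{\bf Case 1: there is a dense pair.} Suppose that $X,Y$ is such a pair in blue.
Let $s = \lceil \lambda/100 \rceil$ and $k = \lceil 2\lambda \rceil$, so that
$\binom{k+s}{k} \leq (202e)^s \leq n^{0.1}$. By Lemma \ref{sample}, every set
of at least $n^{0.9}$ vertices contains $\frac{1}{2} n^{0.8k}$ red $K_k$s or
$\frac{1}{2} n^{0.8s}$ blue $K_s$s. The first possibility gives (\ref{aim}) at
once, so we may assume that the second always holds.

We now use dependent random choice (see \cite{FS11}). Pick
$M = \lceil 10 \lambda \rceil$ vertices of $X$ independently at random, and let
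$Y'$ be their common blue neighbourhood in $Y$. Then
$\mathbb{E}|Y'| \geq (1-\delta)^M |Y| \geq 2n^{0.9}$, so $|Y'| \geq n^{0.9}$
with probability at least $n^{-0.1}$. For a blue $K_s$ with vertex set
$S \subseteq Y$, let $X_S$ be its common blue neighbourhood in $X$. The
expected number of blue $K_s$s in $Y'$ is
\[\sum_S \left(|X_S|/|X|\right)^M \geq \tfrac{1}{2} n^{0.8s-0.1}
\geq 2n^{0.7s}.\]
The terms with $|X_S| < 2^{-s/20}|X|$ contribute at most
$n^s 2^{-sM/20} \leq n^{s/2}$. Hence at least $n^{0.7s}$ of the cliques $S$
satisfy $|X_S| \geq 2^{-s/20}|X| \geq 2^{-s/10}n$.

By (\ref{basic}), each such $X_S$ contains at least
$2^{(\lambda - s/10)^2/2 - O(\lambda)}/\mathcal{R}$ ordered blue cliques with
at most $\lambda+1$ vertices. Placing $S$ in front of these, we get
\[\log (\mathcal{R}\mathcal{B}) \geq 0.7 s \lambda + (\lambda - s/10)^2/2 -
O(\lambda) \geq \lambda^2/2 + 0.6 s\lambda - O(\lambda),\]
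which implies (\ref{aim}).

\medskip
{\bf Case 2: there is no dense pair.} We run the process in three stages. The
first consists of $\ell$ steps with threshold $1/2$. We may assume that the set
$I$ of blue steps among these has size at least $\ell/2$. The second stage uses
threshold $1/2 - \xi$, and ends as soon as it has taken $\ell$ red steps or
$2\ell$ blue steps. The third uses threshold $1/2$ until nothing is left.

Let $d' \leq 4\ell$ be the length of the first two stages. A step whose colour
has share $\beta' \leq 2/3$ satisfies $z_i + 2 \geq \beta'(z_{i-1}+2)$. Since
$\log(1-2\xi) \geq -3\xi$, it follows that
\begin{equation}\label{sizes}
\log z_i \geq \lambda - i - 3\xi \ell - 1 \geq \lambda - 5\ell
\qquad (i \leq d').
\end{equation}

Vertices are forbidden only in the second stage. For a sequence
$\mathbf{v} = (v_1, v_2, \dots)$ and $i \in I$, let $X_i$ be the set of
vertices in $Z(v_1, \dots, v_{i-1})$ which are joined in blue to every vertex
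added to $\mathbf{v}$ at a red step of the second stage. We forbid $v$ if, for
some $i \in I$, we have $|X_i| \geq 2^{-10\ell}n$ and $v$ has at least
$(1-\delta)|X_i|$ blue neighbours in $X_i$. As there is no dense pair, this
forbids at most $\ell 2^{-10\ell} n$ vertices, which is permitted by
(\ref{sizes}).

Suppose that the second stage ends with $2\ell$ blue steps. Since
$\log(1+2\xi) \geq 5\xi/2$, we have
$\log z_{d'} \geq \lambda - d' + 2\xi\ell - 1$. Therefore
\[\sum_i \log z_{i-1} \geq \sum_{i<d'} (\lambda - i - 3\xi\ell) +
\frac{(\lambda - d' + 2\xi\ell)^2}{2} - O(\lambda)
\geq \frac{\lambda^2}{2} + \xi \ell \lambda - O(\lambda),\]
and (\ref{aim}) follows from (\ref{tree}).

Suppose instead that it ends with $\ell$ red steps. Then (\ref{sizes}) gives
\[\sum_i \log z_{i-1} \geq \lambda^2/2 - 3\xi\ell\lambda - O(\lambda)
= \lambda^2/2 - \delta\ell^2/4 - O(\lambda).\]
Each of these red steps multiplies $|X_i|$ by at most $1-\delta$, unless $X_i$
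already has size below $2^{-10\ell}n$. So at the end of the stage
\[|X_i| \leq \max\{2^{-10\ell}n, (1-\delta)^{\ell} z_{i-1}\}
= (1-\delta)^{\ell} z_{i-1}.\]
Now $v_i \in X_i$, and $X_i$ is determined by $v_1, \dots, v_{i-1}$ together
with the red clique. When we recover a sequence from its red clique, there are
thus at most $(1-\delta)^{\ell} z_{i-1}$ choices for $v_i$ for each $i \in I$.
This adds at least $|I| \delta \ell \geq \delta \ell^2/2$ to the right-hand
side of (\ref{tree}), and (\ref{aim}) follows again.
\end{proof}

\section{Counting multipartite graphs}

To reach the optimal constant we must avoid wasting steps altogether. We will
first count complete multipartite graphs, in which almost all the edges of the
eventual clique are already present. Nikiforov's theorem \cite{N08} is a result
of this type, but we need the exact exponent.

In this section $G$ is a graph, $N(x)$ is the neighbourhood of $x$, and
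$d(X,Y)$ is the edge density between disjoint sets $X$ and $Y$. We need two
definitions.\\

{\bf Definition} {\it For disjoint sets $A_1, \dots, A_m$, let
$T_s(A_1, \dots, A_m)$ be the number of ways to choose a sequence of $s$
vertices from each $A_i$, repetitions allowed, so that vertices from different
sets are always adjacent. We call such a choice a copy. For non-empty sets, put
\[\tau_s(A_1, \dots, A_m) = T_s(A_1, \dots, A_m) \Big/ \prod_i |A_i|^s.\]}

{\bf Definition} {\it Disjoint non-empty sets $A_1, \dots, A_m$ form an
$(\eta,H)$-chain with densities $d_1, \dots, d_{m-1} \in (0,1]$ if, for all
$i<j$,
\begin{itemize}
\item[(C1)] every vertex of $A_j$ has at least $(d_i - \eta)|A_i|$ neighbours
in $A_i$, and
\item[(C2)] $d(X,Y) \leq d_i + \eta$ whenever $X \subseteq A_i$ and
$Y \subseteq A_j$ satisfy $|X| \geq 2^{-H}|A_i|$ and $|Y| \geq 2^{-H}|A_j|$.
\end{itemize}
We write $P = \prod_{i} d_i^{m-i}$.}\\

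Condition (C2) is one-sided, and this is all that we will be able to arrange.
A chain may contain exponentially small pairs of sets with no edges between
them, and common neighbourhoods of $s$ vertices are exponentially small. The
usual vertex-by-vertex embedding therefore does not apply. The next lemma takes
its place. It says that if no subsets hold much more than their share of the
copies, then no large subsets hold much less.

\begin{lemma}\label{stable}
Let $0<\kappa<1$. Suppose that $T_s(B_1, \dots, B_m) > 0$ and that
\[T_s(C_1, \dots, C_m) \leq T_s(B_1, \dots, B_m)
\prod_i \left(|C_i|/|B_i|\right)^{(1-\kappa)s}\]
for all subsets $C_i \subseteq B_i$. Then, for all such subsets,
\[\left(\frac{T_s(C_1, \dots, C_m)}{T_s(B_1, \dots, B_m)}\right)^{1/s}
\geq \prod_i \frac{|C_i|}{|B_i|} - (2^{\kappa m} - 1).\]
\end{lemma}

\begin{proof}
Fix all the arguments of $T_s$ except the $i$th, which we call $A$. Then
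$T_s = \sum_Y |N(Y) \cap A|^s$, where $Y$ runs over the copies in the other
sets and $N(Y)$ is the common neighbourhood of $Y$. By Minkowski's inequality,
$T_s^{1/s}$ is subadditive in $A$. Applying this to each argument in turn gives
\[T_s(B_1, \dots, B_m)^{1/s} \leq \sum T_s(D_1, \dots, D_m)^{1/s},\]
where the sum is over the $2^m$ choices of
$D_i \in \{C_i, B_i \setminus C_i\}$.

Let $a_i = |C_i|/|B_i|$. Divide by the left-hand side, and apply the hypothesis
to every term except the one with all $D_i = C_i$. We get
\[1 \leq \left(\frac{T_s(C_1, \dots, C_m)}{T_s(B_1, \dots, B_m)}\right)^{1/s}
+ \prod_i \left(a_i^{1-\kappa} + (1-a_i)^{1-\kappa}\right)
- \prod_i a_i^{1-\kappa}.\]
The result follows, since $a^{1-\kappa} + (1-a)^{1-\kappa} \leq 2^{\kappa}$ and
$a^{1-\kappa} \geq a$ for $0 \leq a \leq 1$.
\end{proof}

We will obtain the hypothesis by passing to subsets which maximise a suitable
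score. Such maximisation is a familiar device, used for instance in
\cite{BSW, GNNW}. To show that the subsets are not too small, we need an upper
bound for $\tau_s$.

For the rest of this section we fix $m$ and $0 < p \leq 1$, and consider an
$(\eta,H)$-chain $A_1, \dots, A_m$ and an integer $s$ such that
\begin{equation}\label{range}
d_i \geq p \text{ for all } i, \qquad s \geq 1/\eta, \qquad H \geq s/\eta^2.
\end{equation}
We assume that $\eta$ is small. We write $o(1)$ for a non-negative quantity
which depends only on $m$, $p$ and $\eta$ and tends to zero with $\eta$.

\begin{lemma}\label{upper}
If $B_i \subseteq A_i$ and $|B_i| \geq 2^{-H/2}|A_i|$ for all $i$, then
\[\tau_s(B_1, \dots, B_m) \leq (P + o(1))^{s^2}.\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $w = (m-1)s$, and
choose $y_1, \dots, y_w$ independently at random, $s$ from each of
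$B_2, \dots, B_m$. Put $X_0 = B_1$ and $X_l = X_{l-1} \cap N(y_l)$. If
$\mathcal{E}$ is the event that the $y_l$ form a copy, then
\[\tau_s(B_1, \dots, B_m) =
\mathbb{E}\left[1_{\mathcal{E}} \, (|X_w|/|B_1|)^s\right], \qquad
\mathbb{P}(\mathcal{E}) = \tau_s(B_2, \dots, B_m).\]

Call $l$ exceptional if $|X_{l-1}| \geq 2^{-H}|A_1|$ and
$|X_l| > (d_1+\eta)|X_{l-1}|$. By (C2), this has probability at most
$2^{-H/2}$, whatever the earlier choices were. The probability that at least
$\eta w$ indices are exceptional is therefore at most
$2^{w - \eta w H/2} \leq 2^{-s^2/(4\eta)}$. If fewer are exceptional, then
\[\frac{|X_w|}{|B_1|} \leq
\max\left\{2^{-H/2}, \ \min(1, d_1+\eta)^{(1-\eta)w}\right\}
\leq (d_1^{m-1} + o(1))^s.\]
Hence
\[\tau_s(B_1, \dots, B_m) \leq (d_1^{m-1} + o(1))^{s^2}
\tau_s(B_2, \dots, B_m) + 2^{-s^2/(4\eta)},\]
and the induction hypothesis completes the proof.
\end{proof}

We can now prove the matching lower bound.

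\begin{theorem}\label{count}
Any $(\eta,H)$-chain satisfying (\ref{range}) has
\[\tau_s(A_1, \dots, A_m) \geq (P - o(1))^{s^2}.\]
\end{theorem}

\begin{proof}
Again we use induction on $m$, the case $m=1$ being trivial. Write
$P = d_1^{m-1}P'$, so that $P' \geq p^{m^2}$. By the induction hypothesis and
Lemma \ref{upper}, there is a $\zeta = o(1)$, with $\zeta \geq \eta$, such that
\begin{equation}\label{both}
\tau_s(A_2, \dots, A_m) \geq (2^{-\zeta}P')^{s^2}
\quad \text{and} \quad
\tau_s(B_2, \dots, B_m) \leq (2^{\zeta}P')^{s^2}
\end{equation}
for all $B_i \subseteq A_i$ with $|B_i| \geq 2^{-H/2}|A_i|$.

Put $\kappa = \sqrt{\zeta}$, and choose non-empty sets $B_i \subseteq A_i$, for
$2 \leq i \leq m$, so as to maximise
\[T_s(B_2, \dots, B_m) \Big/ \prod_{i \geq 2} |B_i|^{(1-\kappa)s}.\]
These sets satisfy the hypothesis of Lemma \ref{stable}. Define $h$ by
$\prod_{i \geq 2} |B_i|/|A_i| = 2^{-h}$. Comparison with the choice $B_i = A_i$
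gives
\begin{equation}\label{compare}
2^{-\kappa s h} \, \tau_s(B_2, \dots, B_m) \geq \tau_s(A_2, \dots, A_m).
\end{equation}
Since $\tau_s \leq 1$, this implies
$h \leq (\zeta + \log(1/P'))s/\kappa \leq H/2$. Both parts of (\ref{both})
therefore apply, and (\ref{compare}) improves to
$\kappa s h \leq 2\zeta s^2$, that is, $h \leq 2\kappa s$. In particular,
\begin{equation}\label{cheap}
T_s(B_2, \dots, B_m) \geq 2^{-2\kappa s^2} \, T_s(A_2, \dots, A_m).
\end{equation}

For $x \in A_1$, let $a_i(x) = |N(x) \cap B_i|/|B_i|$. By (C1), the average of
$a_i$ over $A_1$ is at least $d_1 - \eta$. By (C2), the proportion of $x$ with
$a_i(x) > d_1 + \eta$ is less than $2^{-H} \leq \eta$. The positive part of
$a_i - d_1$ thus has average at most $2\eta$, and so its negative part has
average at most $3\eta$. By Markov's inequality, at least half of the vertices
$x \in A_1$ satisfy $a_i(x) \geq d_1 - 6m\eta$ for every $i \geq 2$. For each
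of these vertices, Lemma \ref{stable} gives
\[T_s(N(x) \cap B_2, \dots, N(x) \cap B_m) \geq \theta^s \,
T_s(B_2, \dots, B_m),\]
where
\[\theta = (d_1 - 6m\eta)^{m-1} - (2^{\kappa m} - 1) \geq d_1^{m-1} - o(1).\]

Summing over $x$, we see that a copy in $B_2, \dots, B_m$ has on average at
least $\theta^s|A_1|/2$ common neighbours in $A_1$. By convexity,
\[T_s(A_1, B_2, \dots, B_m) \geq (\theta^s |A_1|/2)^s \,
T_s(B_2, \dots, B_m).\]
Combining this with (\ref{both}), (\ref{cheap}) and $s \geq 1/\eta$, we get
\[\tau_s(A_1, \dots, A_m) \geq
\left(2^{-\eta - 2\kappa - \zeta} \, \theta P'\right)^{s^2}
\geq (P - o(1))^{s^2},\]
as required.
\end{proof}

\section{Filling in the parts}

To pass from multipartite graphs to cliques, we replace the parts by cliques
one at a time, in the manner of the counting arguments for locally dense graphs
\cite{KNRS, BSW}.

\begin{lemma}\label{fill}
Let $1 \leq s \leq S$ and $0 < \xi, \rho \leq 1$. Let $A_1, \dots, A_m$ be
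disjoint non-empty sets in a graph, and put
$\alpha = (\xi/2)^m \tau_S(A_1, \dots, A_m)$. Suppose that
$\rho^S \leq \alpha$, and that, for each $i$, every $U \subseteq A_i$ with
$|U| \geq \rho|A_i|$ contains at least $\xi|U|^s$ ordered $K_s$s. Then the
graph contains at least $\alpha \prod_i |A_i|^s$ ordered $K_{ms}$s.
\end{lemma}

\begin{proof}
Choose $s$ random vertices from each of $A_1, \dots, A_j$ and $S$ from each of
the other sets, all independently. Let $\pi_j$ be the probability that the
first $j$ groups are ordered cliques and that vertices from different groups
are always adjacent. Thus $\pi_0 = \tau_S(A_1, \dots, A_m)$, and we must show
that $\pi_m \geq \alpha$.

Condition on the vertices outside $A_j$, supposing that they meet all the
requirements among themselves. Let $x$ be the proportion of $A_j$ adjacent to
all of them. The contribution to $\pi_{j-1}$ is $x^S$. If $x \geq \rho$, the
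contribution to $\pi_j$ is at least $\xi x^s \geq \xi x^S$. Hence
$\pi_j \geq \xi(\pi_{j-1} - \rho^S)$. By induction,
$\pi_{j-1} \geq (\xi/2)^{j-1}\pi_0 \geq 2\rho^S$, and so
$\pi_j \geq (\xi/2)^j \pi_0$.
\end{proof}

The hypothesis on $U$ will fail if some large set is almost entirely of the
other colour. But such a set settles the problem at all larger scales, as the
next lemma shows. It is a counting relative of the theorem of Erd\H{o}s and
Szemer\'edi \cite{ESz72}.

\begin{lemma}\label{sparse}
For every $0 < \epsilon < 1$ there are $0<\delta<1$ and $L_0$ such that the
following holds for $L_0 \leq t \leq \log n$. Suppose that, in a two-colouring
of the edges of $K_n$, some set $U$ with $|U| \geq 2^{-t/L_0}n$ spans at most
$\delta|U|^2/2$ edges of one of the colours. Then some colour contains at least
$2^{-\epsilon t^2}n^t$ ordered $K_t$s.
\end{lemma}

\begin{proof}
Put $\gamma = \epsilon/7$. Choose $m$ so that
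$(e(m+1))^{2/m} \leq 2^{\gamma}$, then $\delta$ small, and then $L_0$ large.
Let $s = \lceil t/m \rceil$. Then $t \leq ms \leq 2t$ and
$Q = \binom{s+t}{s} \leq 2^{\gamma t}$.

Suppose that red is the sparse colour in $U$. At least half of the vertices of
$U$ have at most $2\delta|U|$ red neighbours in $U$. Among these, choose
disjoint sets $A_1, \dots, A_m$, each of size at least
$|U|/(4m) \geq 2^{-\gamma t}n$. In blue they form an $(8m\delta, H)$-chain with
all densities 1, for every $H$. By Theorem \ref{count},
$\tau_t(A_1, \dots, A_m) \geq 2^{-\gamma t^2}$.

Let $\rho = 2^{-4\gamma t}$. Any $U' \subseteq A_i$ with $|U'| \geq \rho|A_i|$
has size at least $2^{-5\gamma t}n \geq Q$. If one of these sets contains
$\frac{1}{2}(|U'|/Q)^t \geq 2^{-7\gamma t^2}n^t$ red $K_t$s, we are done.
Otherwise, by Lemma \ref{sample}, each contains at least $\xi|U'|^s$ blue
$K_s$s, where $\xi = Q^{-s}/2$. We may then apply Lemma \ref{fill} with $S=t$,
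because
\[\alpha \geq 4^{-m} Q^{-ms} 2^{-\gamma t^2} \geq 2^{-4\gamma t^2} = \rho^t.\]
This gives at least $2^{-6\gamma t^2}n^{ms}$ ordered blue $K_{ms}$s. An ordered
$K_t$ is the initial segment of at most $n^{ms-t}$ of them, and the result
follows.
\end{proof}

\section{Choosing the scale}

It remains to find chains. To count $K_t$s we need sets of size $2^{-o(t)}n$
which satisfy (C2) with $H$ much larger than $t$. Such sets need not exist for
a given $t$. However, the largest density between sets of size $2^{-h}n$ is a
bounded monotone function of $h$, so it is nearly constant on most long ranges.
This is the same use of the pigeonhole principle as in the strong regularity
lemma \cite{AFKS}.

\begin{lemma}\label{chain}
Let $m \geq 2$ and $0 < \eta, p < 1$. Put $q = \lceil 1/\eta \rceil$,
$b = q^{2m}$ and $\sigma = (\eta/3)^{2m}$. Let
$0 \leq h_0 \leq \dots \leq h_b$ satisfy $\sigma 2^{-h_b} n \geq 2$. Then, in
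any red/blue-colouring of the edges of $K_n$, there are an index $u<b$ and $m$
sets of size at least $\sigma 2^{-h_u}n$ which form an $(\eta,H)$-chain, with
\[H = h_{u+1} - h_u - \log(1/\sigma),\]
either in red with all densities at least $p$ or in blue with all densities at
least $1-p$.
\end{lemma}

\begin{proof}
We proceed in $2m$ rounds. After $i$ rounds we will have an index $u_i$, with
$u_i + q^{2m-i} \leq b$, and a set $Z_i$ of size at least
$(\eta/3)^i 2^{-h_{u_i}}n$. We start with $u_0 = 0$ and with $Z_0$ the whole
vertex set.

Split $Z_i$ into two parts $X_0$ and $Y_0$, each of size at least $|Z_i|/3$.
Between them, red has density at least $p$ or blue has density at least $1-p$.
Choose such a colour to be the colour of the round. Let $w = q^{2m-i-1}$. For
$0 \leq j \leq q$, let $D_j$ be the largest density of this colour between sets
$X \subseteq X_0$ and $Y \subseteq Y_0$ which both have size at least
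\[\tfrac{1}{3}(\eta/3)^i \, 2^{-h_{u_i + jw}} n.\]
Since $D_0 \leq \dots \leq D_q \leq 1$, there is a $j<q$ with
$D_{j+1} \leq D_j + \eta$.

Take $X$ and $Y$ attaining $D_j$, and put $A_{i+1} = X$, $d_{i+1} = D_j$ and
$u_{i+1} = u_i + jw$. Let $Z_{i+1}$ consist of those vertices of $Y$ with at
least $(d_{i+1} - \eta)|X|$ neighbours of the chosen colour in $X$. By
averaging, $|Z_{i+1}| \geq \eta|Y|$, so $Z_{i+1}$ has the required size.
Moreover, the density of this colour between any subsets of $A_{i+1}$ and
$Z_{i+1}$ of size at least $2^{-h_{u_{i+1}+w}}n$ is at most
$D_{j+1} \leq d_{i+1} + \eta$.

Let $u = u_{2m}$. The intervals $[u_i, u_i + q^{2m-i}]$ are nested, so they all
contain $[u,u+1]$. Hence every $A_i$ has size at least $\sigma 2^{-h_u}n$, and
the upper bound on the density holds in every round for subsets of size at
least $2^{-h_{u+1}}n$. Since $A_j \subseteq Z_i$ for $j>i$, the sets from any
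$m$ rounds of the same colour form the required chain.
\end{proof}

We are now ready to prove Theorem \ref{general}. Theorem \ref{main} is the case
$p = 1/2$, $k=t$.

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $\epsilon < 1$. Write $p_*$ for $p$ when the colour under
discussion is red, and for $1-p$ when it is blue. Call $t$ {\it good} if some
colour contains at least $p_*^{k^2/2} 2^{-\epsilon t^2} n^k$ ordered $K_k$s for
every $k \leq t$, and {\it bad} otherwise. Since $t! \leq 2^{\epsilon t^2}$ for
large $t$, and $\epsilon$ is arbitrary, it is enough to cover the bad
$t \leq \log n$ by a bounded number of intervals $[a,2a]$.

We choose constants in the following order.
\begin{itemize}
\item Take $\delta$ and $L_0$ from Lemma \ref{sparse}.
\item Take $m \geq 2$ with $4 \log(8/\delta)/m \leq \epsilon/3$.
\item Take $\eta$ so small that Theorem \ref{count} gives
$\tau_s \geq (P/2)^{s^2}$ for chains of length $m$ with densities at least
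$\min(p,1-p)$.
\item Take $b$ and $\sigma$ from Lemma \ref{chain}, and let $L \geq L_0$ be
sufficiently large in terms of everything above.
\end{itemize}
We will show that there are no bad values $t_0, \dots, t_b \leq \log n$ with
$t_0 \geq L^2$ and $t_{j+1} \geq L^2 t_j$ for all $j$. A greedy choice then
covers the bad values by $b+1$ intervals of the form $[a, L^2 a]$, which proves
the theorem.

Suppose that such values exist. Apply Lemma \ref{chain} with $h_j = t_j/L$, and
let $t = t_u$. Then $h_{u+1} \geq Lt$ and $\sigma \geq 2^{-t/L}$. So in some
colour we have an $(\eta, Lt/2)$-chain $A_1, \dots, A_m$ with
\[d_i \geq p_* \quad \text{and} \quad |A_i| \geq 2^{-2t/L}n.\]
We work in this colour from now on, and show that $t$ is good.

The value $t_b$ is bad, so the conclusion of Lemma \ref{sparse} fails for it.
Indeed, $2^{-\epsilon t_b^2}n^{t_b}$ ordered $K_{t_b}$s would give
$2^{-\epsilon t_b^2}n^k$ ordered $K_k$s for every $k \leq t_b$. As
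$t_b/L_0 \geq Lt$, it follows that every set $W$ of at least $2^{-Lt}n$
vertices spans more than $\delta|W|^2/2$ edges.

Consequently, in any set $U$ of at least $2^{1-Lt}n$ vertices, at least half of
the vertices have $\delta|U|/2$ or more neighbours in $U$. Otherwise the
remaining vertices would form a set $W$ which is too sparse. Choosing vertices
one at a time, we find that any $U$ with $(\delta/2)^s|U| \geq 2^{1-Lt}n$
contains at least
\begin{equation}\label{greedy}
\prod_{i=0}^{s-1} \tfrac{1}{2}(\delta/2)^i |U| \geq (\delta/2)^{s^2}|U|^s
\end{equation}
ordered $K_s$s.

Now fix $k \leq t$ and put
$s = \max(\lceil k/m \rceil, \lceil 1/\eta \rceil)$. Since $t \geq L^2$, we
have
\[s \leq 2t/m \quad \text{and} \quad
k \leq ms \leq k + m\lceil 1/\eta \rceil.\]
The conditions (\ref{range}) hold, so Theorem \ref{count} gives
\[\tau_s(A_1, \dots, A_m) \geq 2^{-s^2} p_*^{m^2s^2/2}.\]
We apply Lemma \ref{fill} with
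\[S = s, \qquad \xi = (\delta/2)^{s^2}, \qquad
\rho = (\delta/8)^{ms} p_*^{m^2 s/2}.\]
Here $\alpha \geq (\delta/8)^{ms^2} p_*^{m^2s^2/2} = \rho^s$. Moreover,
$(\delta/2)^s \rho |A_i| \geq 2^{1-Lt}n$ for $L$ large, so (\ref{greedy})
supplies the other hypothesis. The number of ordered $K_{ms}$s is therefore at
least
\[(\delta/8)^{ms^2} \cdot p_*^{(ms)^2/2} \cdot 2^{-2tms/L} n^{ms}.\]
The first factor is at least $2^{-\epsilon t^2/3}$, because
$ms^2 \leq 4t^2/m$. For $L$ large, the second is at least
$p_*^{k^2/2}2^{-\epsilon t^2/3}$ and the third is at least
$2^{-\epsilon t^2/3}n^{ms}$. Passing to initial segments, we obtain at least
$p_*^{k^2/2} 2^{-\epsilon t^2} n^k$ ordered $K_k$s.

The colour does not depend on $k$, so $t = t_u$ is good. This contradiction
completes the proof.
\end{proof}

\section{Concluding remarks}

The exceptional intervals cannot be removed from Theorem \ref{general}. For any
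$C>1$, Ma, Shen and Xie \cite{MSX} found a value of $p$ and random sphere
colourings in which red $K_{\ell}$s and blue $K_{C\ell}$s are both rarer than
in the binomial colouring with red probability $p$, by factors exponential in
$\ell^2$. Theorem \ref{general} shows that any one colouring can behave in this
way on only a bounded number of scales.

The main open question is whether the exceptional intervals can be removed from
Theorem \ref{main}, other than the one containing the small values of $t$. This
would give
\[c_t = 2^{-(1/2+o(1))t^2}.\]
If instead $c_t \leq 2^{-(1/2+\epsilon)t^2}$ for some fixed $\epsilon>0$ and
all large $t$, then sampling would give an exponential improvement on
Erd\H{o}s's lower bound for $r(t,t)$.

Our bound on $J$ is very poor, and our value of $c$ in Theorem \ref{total} is
very small. It would be interesting to know whether $J$ can be taken to be
polynomial in $1/\epsilon$, and whether the total number of monochromatic
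cliques is always at least $n^{(1/2-o(1))\log n}$.

Finally, one can ask the same question for more colours. The counting theorem
for chains concerns a single graph, but Lemma \ref{sparse} uses the fact that a
set in which one colour is sparse is almost monochromatic. Does every
$q$-colouring of $K_n$ contain at least
\[q^{-(1/2+\epsilon)t^2} n^t\]
monochromatic $K_t$s for all $t \leq \log n$ outside a bounded number of
intervals $[a,2a]$?

\end{document}
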